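# Lifetime of coherent destruction of tunneling in a cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-level tunneling system (TS) coupled to one cavity mode is studied for an arbitrary ratio of tunneling frequency to cavity frequency. For a mode prepared with $n$ photons, the photon statistics at time $t$ is obtained with a proven error $O(1/n+t/n^2)$. The renormalized tunneling frequency is given exactly by the boundary value of a real radial wave function, which reduces to the Bessel function $J_0$ for a fast field. It follows that the localization produced by a number state always collapses after a time proportional to $n$, and then revives. At isolated couplings a part of it is permanent. We determine this part and the field state which maximizes it. A stationary imbalance between the wells is shown to be possible at every level crossing, down to the one-photon doublet.

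PACS number(s): 42.50.Ct, 42.50.Pq, 03.65.Xp

---

A periodic force can bring the tunneling between two wells to a halt. In the two-level description the driven system has the Hamiltonian

$$h(t)=-\tfrac12\Delta\,\sigma_x+\Omega\cos(\omega_Lt)\,\sigma_z ,\tag{1}$$

where $\sigma_z=|L\rangle\langle L|-|R\rangle\langle R|$ distinguishes the wells. The effect was discovered by Grossmann *et al.* [1] and is called coherent destruction of tunneling (CDT). It occurs where the two quasienergies cross, which for $\Delta\ll\omega_L$ happens at the zeros of $J_0(2\Omega/\omega_L)$. From now on $\hbar=\omega_L=1$ and $\delta=\Delta/2>0$.

Neu and Silbey [2], following Plata and Gomez Llorente and Makarov [3], replaced the force by a cavity mode in a number state $|n\rangle$. They found the photon statistics to lowest order in $\delta$ and recovered CDT for $n\to\infty$ at fixed time. The high-frequency approximation was developed further in Ref. [4]. The correspondence between a highly excited mode and Floquet theory goes back to Shirley [5]. Guérin *et al.* [6] formulated it in the phase representation, and Pérez-González, Kohler and Benito [7] recently extended it to geometric phases and entanglement.

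Twyeffort Irish and Armour [8] questioned the limit through number states and proposed one through displaced states. The resulting Floquet-basis rotating-wave approximation [9], which is related to earlier work of Gea-Banacloche and Finney [10], describes quantum corrections at short times. It has no error bound and gives no revivals. For the classical drive, exact quasienergies are known in terms of confluent Heun functions with complex parameters [11]. To our knowledge, none of these works determines how long CDT lasts in a quantized field.

In the present paper this question is answered for every $\delta$. We first obtain the state and the photon statistics with error bounds, Eqs. (10)–(13), which for a number state reach to times $t\ll n^2$. We then give exact formulas for the position and slope of every quasienergy crossing and for the degree of localization there, Eqs. (16) and (17). Together these yield the lifetime of CDT, Eq. (23), and its permanent remnant, Eq. (26). A last result, Eq. (27), holds without any large-$n$ assumption.

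The physical situation is that of Ref. [2]. The TS starts in the left well and a lossless mode starts in $|\varphi\rangle=\sum_l\varphi_l|l\rangle$. The state $\psi_0=|L\rangle|\varphi\rangle$ evolves into $\psi(t)$ under

$$H=N+g\sigma_z(a+a^\dagger)-\delta\sigma_x ,\qquad N=a^\dagger a,\quad g>0 .\tag{2}$$

We ask for the photon distribution and for the population difference averaged over one field period,

$$P_l(t)=\sum_{i=L,R}|\langle i,l|\psi(t)\rangle|^2,\qquad Z(t)=\frac1{2\pi}\int_t^{t+2\pi}\langle\psi(t')|\sigma_z|\psi(t')\rangle\,dt' .\tag{3}$$

To the photon number $m$ we assign the amplitude $\Omega_m=2g\sqrt{m+1/2}$. In the semiclassical limit $n\to\infty$ while $\delta$ is fixed and $\Omega_n$ stays in a compact subset of $(0,\infty)$. The constants $C$, and those implied by $O(\cdot)$, may depend on $\delta$ and on this subset. They do not depend on $n$, $t$ or $\varphi$.

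We begin with the dressed states. The parity $\Pi=\sigma_x(-1)^N$ is conserved. For an integer $m$ and $s=\pm1$, the sector $\Pi=s(-1)^m$ has the basis

$$|k;m,s\rangle=2^{-1/2}\big(|L\rangle+s(-1)^k|R\rangle\big)|m+k\rangle .\tag{4}$$

In this basis $H-m$ is the tridiagonal matrix

$$(K_s^\eta u)_k=[k-s\delta(-1)^k]u_k+\tfrac12\Omega(\tau_ku_{k+1}+\tau_{k-1}u_{k-1}),\tag{5}$$

with $\Omega=\Omega_m$, $\eta=1/(m+\frac12)$ and $\tau_k=[1+\eta(k+\frac12)]^{1/2}$. We let $k$ run over all integers and put $\tau_k=0$ for $k\le-m-1$. This only adds decoupled fictitious states of negative photon number.

Setting all $\tau_k=1$ gives Shirley's Floquet matrices $K_s$. If $|m+k\rangle$ is read as $e^{ik\theta}$, then $K_+\oplus K_-$ is the operator $-i\partial_\theta+h(\theta)$.

For $\Omega>0$ the spectrum of $K_s$ is discrete. It is also simple, because the Wronskian of two square-summable solutions is constant and tends to zero. At $\delta=0$ it consists of the integers $j$, with eigenvectors $J_{j-k}(\Omega)$. These eigenvalues therefore continue to real-analytic functions $\lambda_j^s(\Omega,\delta)$ which never cross [12].

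A shift of $k$ by one shows that $\lambda^s_{j+1}=1+\lambda_j^{-s}$. The reflection $u_k\to(-1)^ku_{-k}$ transforms $K_s$ into $-K_{-s}$. Hence we can write $\lambda_0^s=-s\epsilon(\Omega)$ and $\lambda_{\pm1}^s=\pm1+s\epsilon(\Omega)$, and the ordering of the eigenvalues forces $|\epsilon|<\frac12$. The renormalized tunneling frequency is $2|\epsilon|$.

Let $u=u^+$ be the real normalized eigenvector of $K_+$ with eigenvalue $-\epsilon$, chosen continuously in the parameters. Its partner for $K_-$ is $u^-_k=(-1)^ku_{-k}$. The eigenvalue equation bounds $|ku_k|$ by $C(|u_{k-1}|+|u_k|+|u_{k+1}|)$, so $u_k$ decays faster than any power. We define

$$\Phi_{m,s}(\Omega)=\sum_ku_k^s|k;m,s\rangle,\qquad \zeta=\langle\Phi_{m,+}|\sigma_z|\Phi_{m,-}\rangle=\sum_k(-1)^ku_ku_{-k}.\tag{6}$$

At fixed $\Omega$ the $\Phi_{m,s}$, $m\in\mathbb Z$, are all the Floquet eigenvectors and form an orthonormal basis. The diagonal elements of $\sigma_z$ in this basis vanish by parity.

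*For large $m$, $H$ has exactly one level of each parity within distance $\frac12$ of $m$. The energies and eigenvectors satisfy*

$$E_{m,s}=m-s\epsilon(\Omega_m)+\frac{\gamma(\Omega_m)}{m+1/2}+O(m^{-2}),\tag{7}$$

$$\big\|\Lambda_m\big(\Psi_{m,s}-\Phi_{m,s}(\Omega_m)\big)\big\|=O(m^{-1}),\tag{8}$$

*where $\Lambda_m=1+|N-m|$ and $\gamma=\frac12\Omega\sum_k(k+\frac12)u_ku_{k+1}$.*

To prove this, put $V=K_s^\eta-K_s$ and $y_k=\eta(k+\frac12)$. For all $k$ one has $|\tau_k-1|\le|y_k|$ and $|\tau_k-1-\frac12y_k|\le y_k^2$. The first inequality gives $\|V\Lambda_m^{-1}\|=O(\eta)$. On the circle $|z|=\frac12$ the operator $\Lambda_m(K_s-z)^{-1}$ is uniformly bounded, so the Neumann series yields

$$\big\|\Lambda_m[(K_s^\eta-z)^{-1}-(K_s-z)^{-1}]\big\|=O(\eta).$$

Integration around the circle shows that it encloses exactly one eigenvalue $\lambda$ of $K_s^\eta$, and that the eigenvector $v$ obeys (8). This eigenvalue is physical, since the fictitious ones lie at or below $-m-1+\delta$.

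The identity $(\lambda+s\epsilon)\langle u^s,v\rangle=\langle Vu^s,v\rangle$ now gives $\lambda+s\epsilon=\langle u^s,Vu^s\rangle+O(\eta^2)$. By the second inequality this equals

$$\tfrac12\eta\Omega\sum_k(k+\tfrac12)u^s_ku^s_{k+1}+O(\eta^2).$$

The substitution $k\to-k-1$ shows that the sum does not depend on $s$, which proves (7). In particular, the splitting of a doublet has no correction of order $1/m$. The same resolvent argument, applied to a change of $\Omega$, shows that $(1+|k|)u_k$ is Lipschitz in $\Omega$ in the $\ell^2$ norm. Hence $\gamma$ is Lipschitz as well.

We turn to the dynamics. Let the reference amplitude be $\Omega=\Omega_n+O(n^{-2})$, and evaluate $\epsilon$, $u$ and $\Phi_{m,s}$ there. We measure the width of the initial photon distribution by $W=\|\Lambda_n^2\varphi\|^{1/2}$. Thus $W=1$ for the number state $|n\rangle$, and $W=O(\sqrt n)$ for a coherent state with mean photon number $n$. The amplitudes

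$$b_{m,s}=\langle\Phi_{m,s}|\psi_0\rangle=2^{-1/2}\sum_ku^s_k\varphi_{m+k}\tag{9}$$

are convolutions of $\varphi$ with rapidly decaying sequences. Therefore $\sum_{m,s}(1+|m-n|)^{2p}|b_{m,s}|^2\le CW^{2p}$ for $p=1,2$.

*For any fixed $0<\rho\le\frac12$, and uniformly for all times,*

$$\Big\|\psi(t)-\sum_{|m-n|\le\rho n}\sum_sb_{m,s}e^{-iE_{m,s}t}\Phi_{m,s}\Big\|\le C\,\frac Wn .\tag{10}$$

Indeed, the terms of $\psi_0$ outside the window have norm $O(W/n)$. Inside it, (8) and the Lipschitz bound show that $r_{m,s}=\Psi_{m,s}-\Phi_{m,s}$ obeys $\|\Lambda_mr_{m,s}\|\le C(1+|m-n|)/n$. Apply the Cauchy–Schwarz inequality at each photon number $l$, using $\sum_m(1+|l-m|)^{-2}\le C$. For any coefficients with $|b'_{m,s}|=|b_{m,s}|$ this gives

$$\Big\|\sum b'_{m,s}r_{m,s}\Big\|^2\le C\sum|b_{m,s}|^2\|\Lambda_mr_{m,s}\|^2\le CW^2/n^2 .$$

We may thus replace $\Phi$ by $\Psi$ in $\psi_0$, evolve exactly, and replace back. This proves (10).

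Next we expand (7) about $m=n$. With $E_0=n+\gamma/(n+\frac12)$,

$$E_{n+q,s}=E_0+q-s(\epsilon+\kappa q)+O\big((1+q^2)/n^2\big).$$

Inserting this in (10), using the moment bound with $p=2$, and restoring the terms outside the window, we find in norm

$$\psi(t)=e^{-iE_0t}\sum_{q,s}b_{n+q,s}\,e^{-i[q-s(\epsilon+\kappa q)]t}\,\Phi_{n+q,s}+O(\mathcal E),\tag{11}$$

$$\kappa=\frac{\Omega\,\epsilon'(\Omega)}{2n+1},\qquad \mathcal E=\frac Wn+\frac{W^2|t|}{n^2}.\tag{12}$$

The two Floquet states pull the cavity frequency to $1\mp\kappa$, as in the picture of Ref. [10].

For the number state, $b_{n-k,s}=u_k^s/\sqrt2$. Collecting the two parities in (11) gives

$$P_{n+j}(t)\simeq\frac12\sum_{p=\pm1}\Big|\sum_ku_k^su_{k+j}^s\,e^{i[k+s(\epsilon-\kappa k)]t}\Big|^2,\qquad s=p(-1)^k .\tag{13}$$

*Equation (13) is the photon statistics for arbitrary $\Delta/\omega_L$. Its absolute errors, summed over all $j$, are $O(1/n+|t|/n^2)$.*

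If one drops $\kappa$ and replaces $u_k^s$ by its value $J_{-k}(\Omega)$ at $\delta=0$, Graf's addition theorem reduces (13) to

$$\cos^2(\epsilon t)\,J_j^2\big(2\Omega\sin\tfrac t2\big)+\sin^2(\epsilon t)\,J_j^2\big(2\Omega\cos\tfrac t2\big).\tag{14}$$

This is Eq. (9) of Ref. [2], except that $t$ is printed there in place of $t/2$ inside the Bessel functions. Dropping $\kappa$ is justified for $t\ll n$. At CDT, however, $\epsilon$ vanishes and $\kappa$ is the only slow frequency left in (13). We must therefore find out whether $\kappa$ can vanish as well, and whether the crossing localizes at all, that is, whether $\zeta\ne0$.

Both questions are settled by the real equation

$$xf''+(1+\beta)f'+\Big[\Omega^2+\frac{\delta^2}{1-x}\Big]f=0,\qquad0<x<1 .\tag{15}$$

Let $f_\beta$ be the solution which is regular at $x=0$ with $f_\beta(0)=1$. The parameter $|\beta|<1$ is auxiliary, and we write $f=f_0$. The exponents at $x=1$ are $0$ and $1$. Thus $f_\beta(1)$ is finite and $f_\beta'$ diverges at most logarithmically. If $f(1)=0$, then $f$ is analytic at $x=1$ and $f'(1)\ne0$.

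*For all $\Omega,\delta>0$ the quasienergy is given by*

$$\sin\pi\epsilon=\pi\delta\,f(1).\tag{16}$$

*CDT therefore occurs exactly when $f(1)=0$, and at every such point*

$$\epsilon'(\Omega)=\frac{2\Omega\delta}{f'(1)}\int_0^1f^2dx\ne0,\qquad\zeta=\Big[1-\frac{\delta^2}{f'(1)^2}\Big]^{1/2}>0 .\tag{17}$$

With $x=r^2$ and $\beta=0$, Eq. (15) is a radial wave equation on the unit disc. At $\delta=0$ its solution is $J_0(2\Omega\sqrt x)$, the overlap of oppositely displaced number states with $xn$ photons. So (16) extends the overlap formula of Ref. [2] to all orders in $\delta$. We were led to (15) by the large-$n$ form of a determinant of Kimoto, Reyes-Bustos and Wakayama [13].

To verify (16) and (17) we use Hill's method [14], which has been applied to driven two-level systems before [15]. Add a bias $-\frac12\beta\sigma_z$ to (1), with $0<|\beta|<1$. Write a periodic Floquet mode of quasienergy $\lambda$ as

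$$\chi(\theta)=e^{-i\Omega\sin\theta}\sum_k\big(c_k|L\rangle+d_k|R\rangle\big)e^{ik\theta}.$$

With $\mu=-\lambda-\beta/2$ the Floquet equation becomes

$$(k+\mu)c_k=\delta d_k,\qquad(k+\mu+\beta)d_k-\Omega(d_{k-1}+d_{k+1})=\delta c_k .\tag{18}$$

Suppose first that $\mu$ and $\mu+\beta$ are not integers. Eliminating $c_k$ and dividing by $k+\mu+\beta$ gives $(1-X)d=0$, where $X$ is a tridiagonal Hilbert–Schmidt matrix with summable diagonal. The limit $D(\mu)$ of the truncated determinants of $1-X$ equals $\det_2(1-X)\exp(-\sum_kX_{kk})$. It vanishes whenever a square-summable solution exists [16].

The determinant $D$ is a sum over all finite collections of nonoverlapping sites and bonds. A site $k$ and a bond $(k,k+1)$ contribute, respectively, the factors

$$-\frac{\delta^2}{(k+\mu)(k+\mu+\beta)},\qquad-\frac{\Omega^2}{(k+\mu+\beta)(k+1+\mu+\beta)} .$$

These weights are summable, so the expansion converges absolutely. Hence $D$ is meromorphic, has period one, and tends to one as $|{\rm Im}\,\mu|\to\infty$. Its poles lie at $\mu\in\mathbb Z$ and $\mu+\beta\in\mathbb Z$. They are simple because no site is used twice. By Liouville's theorem,

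$$D(\mu)=1-\frac{Q}{\sin\pi\mu\,\sin\pi(\mu+\beta)}$$

for some constant $Q$.

The pole at $\mu=0$ comes only from the site $k=0$, which cuts the chain in two. Its residue is $-\delta^2F(\beta)F(-\beta)/\beta$, where $F(\beta)$ is the determinant of the sites $k\ge1$ at $\mu=0$. This fixes $Q$, and $D(\mu)=0$ becomes

$$\sin^2\pi\lambda=\sin^2\frac{\pi\beta}2+\pi\delta^2\,\frac{\sin\pi\beta}{\beta}\,F(\beta)F(-\beta).\tag{19}$$

The left side is determined by the trace of the one-period propagator and is analytic in the parameters. The excluded cases satisfy $\sin^2\pi\lambda=\sin^2(\pi\beta/2)$. They are nowhere dense, since this is not an identity at $\Omega=0$. So (19) holds for them too, by continuity.

It remains to identify $F$. The determinants $F_k$ of the sites beyond $k$ tend to one as $k\to\infty$. They obey $F_0=F$ and

$$F_{k-1}=\Big[1-\frac{\delta^2}{k(k+\beta)}\Big]F_k-\frac{\Omega^2F_{k+1}}{(k+\beta)(k+\beta+1)},\qquad k\ge1.\tag{20}$$

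Multiply (15) by $x^\beta(1-x)^k$ and integrate by parts twice. The result is the same recursion for

$$G_0=f_\beta(1),\qquad G_k=\frac{\int_0^1x^\beta(1-x)^{k-1}f_\beta\,dx}{\int_0^1x^\beta(1-x)^{k-1}dx}\quad(k\ge1),$$

where $G_0$ arises as the boundary term at $k=1$. Also $G_k\to f_\beta(0)=1$. One backward step of (20) increases the larger of two consecutive moduli by at most a factor $1+C/k^2$. A solution tending to zero therefore vanishes identically. Hence $F_k=G_k$ and $F(\beta)=f_\beta(1)$.

Letting $\beta\to0$ in (19) gives (16) up to a sign. Both sides of (16) are real-analytic for $\Omega>0$ and real $\delta$, and both equal $\pi\delta J_0(2\Omega)$ to first order in $\delta$. This fixes the sign.

Now let $f(1)=0$. The derivative $\dot f$ of $f_\beta$ with respect to a parameter solves (15), at $\beta=0$, with a right-hand side $-S$. Here $S=2\Omega f$ for the parameter $\Omega$, and $S=f'$ for $\beta$. Green's identity gives $f'(1)\dot f(1)=\int_0^1Sf\,dx$. The first choice yields the formula for $\epsilon'$.

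The second choice yields $F'(0)=-1/[2f'(1)]$, so that (19) reads

$$\lambda^2=\tfrac14\beta^2\big[1-\delta^2/f'(1)^2\big]+O(\beta^4).$$

Degenerate perturbation theory in the bias gives $\lambda=\pm\frac12\zeta\beta+O(\beta^2)$. Comparison proves the formula for $\zeta^2$.

To see that $\zeta\neq0$, note that for $F_0=0$ and $\mu=\beta=0$ the system (18) has the one-sided solution

$$d_k=\frac{\Omega^kF_k}{k!},\quad c_k=\frac{\delta d_k}k\quad(k\ge1),\qquad c_0=-\frac{\Omega d_1}\delta,$$

with all other coefficients zero. Here $c_0\ne0$, because $F_0=F_1=0$ would make all $F_k$ vanish. Along with this mode $\chi$, the functions $\tilde\chi(\theta)=\sigma_x\chi(\theta+\pi)$ and $\hat\chi=i\sigma_y\chi^*$ are periodic modes with $\lambda=0$. With $w=e^{i\theta}$, $c(w)=\sum c_kw^k$ and $d(w)=\sum d_kw^k$, one has

$$\hat\chi^\dagger\sigma_z\tilde\chi=c(w)c(-w)+d(w)d(-w).$$

No negative powers of $w$ occur, so the mean over $\theta$ is $c_0^2\ne0$. Thus $\sigma_z$ has a nonzero matrix element in the degenerate subspace, and $\zeta\neq0$.

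Finally, $f(1)=0$ says that $\Omega^2$ is an eigenvalue of $-\partial_xx\partial_x-\delta^2/(1-x)$, with regularity at $0$ and a Dirichlet condition at $1$. By Hardy's inequality the potential is infinitesimally form bounded. The eigenvalues $\xi_1<\xi_2<\dots$ are therefore discrete, continuous and strictly decreasing in $\delta$. They are simple because the regular solution is unique. At $\delta=0$ the numbers $2\sqrt{\xi_\nu}$ are the zeros of $J_0$.

At $\Omega=0$ one has $f={}_2F_1(\delta,-\delta;1;x)$ and $f(1)=\sin(\pi\delta)/\pi\delta$, so $\xi_\nu$ passes through zero at $\delta=\nu$. The CDT amplitudes are thus precisely the $\sqrt{\xi_\nu(\delta)}$ with $\nu>\delta$. This also proves their known drift to smaller values with increasing $\delta$ [17]. Each of them is connected to $\delta=0$, where $\zeta=1$. Hence $\zeta>0$, and (17) is established.

We can now follow CDT in time. Let $\Omega$ be any CDT amplitude and tune the coupling so that $\Omega_n=\Omega+O(n^{-2})$. During one field period the factors $e^{is\kappa qt}$ change the state (11) only by $O(W/n)$. The average in (3) therefore removes the terms connecting different doublets and leaves

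$$Z(t)=2\zeta\,{\rm Re}\sum_qb^*_{n+q,+}b_{n+q,-}\,e^{-2i\kappa qt}+O(\mathcal E).\tag{21}$$

For the number state this is

$$Z(t)=\zeta\sum_k(-1)^ku_ku_{-k}\cos\frac{2\pi kt}T+O\Big(\frac1n+\frac{|t|}{n^2}\Big),\tag{22}$$

where, by (12) and (17),

$$T=\frac\pi{|\kappa|}=\frac{\pi\,(n+1/2)}{\Omega^2\sqrt{1-\zeta^2}\,\int_0^1f^2dx}<\infty .\tag{23}$$

At $t=0$ and $t=T$ the sum in (22) equals $\zeta$. At $t=T/2$ it equals $\sum_ku_ku_{-k}$. This vanishes, because $K_--K_+=2\delta(-1)^k$ and $K_\pm u^\pm=0$ imply

$$2\delta\sum_ku_ku_{-k}=\langle u^+,(K_--K_+)u^-\rangle=0 .$$

*We conclude that at every CDT point, for every $\Delta/\omega_L$, the localization produced by a number state falls from $\zeta^2$ to zero at $t=T/2$ and is restored at $t=T$, up to errors $O(1/n)$.* No choice of the crossing or of $\delta$ postpones the collapse beyond times of order $n$.

For a fast field the leading term of (22) becomes $J_0(2\Omega\sin\kappa t)$. At the first zero of $J_0$ one finds $T\approx10.1\,(n+\frac12)/\Delta$.

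The collapse is visible in the cavity alone. When $t$ is a multiple of the field period, the substitution $k\to sk$ in (13) gives

$$P_n(t)=\Big|\sum_ku_k^2\,e^{i\kappa kt}\Big|^2+O\Big(\frac1n+\frac{|t|}{n^2}\Big),\tag{24}$$

which tends to $J_0^2(2\Omega\sin\frac12\kappa t)$ for a fast field. Equation (14) predicts $P_n=1$ at all these times.

A coherent state loses its localization much sooner. If its amplitude is $\sqrt n$, a unit shift of the photon number changes $\varphi$ by $O(n^{-1/2})$ in norm. Hence $b_{m,s}=2^{-1/2}U_s\varphi_m+O(n^{-1/2})$ in $\ell^2$, with $U_s=\sum_ku_k^s$. The sum (21) is then the characteristic function of a Poisson distribution, and for $t=O(\sqrt n)$

$$Z(t)=\zeta U_+U_-\,e^{-2n\kappa^2t^2}+O(n^{-1/2}).$$

This is a Gaussian collapse of the kind found in Ref. [9], now with an error bound. It takes a time of order $\sqrt n$.

Since (10) is uniform in time, we can also find the infinite-time average $Z_\infty$ of $\langle\sigma_z\rangle$. A nondegenerate level has a definite parity and contributes nothing. Thus $Z_\infty=0$ unless $H$ has a degenerate level.

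The splitting $E_{n,-}-E_{n,+}=2\epsilon(\Omega_n)+O(n^{-2})$ is continuous in $g$. Because $\epsilon'\ne0$, it changes sign within $O(n^{-2})$ of each CDT amplitude $\Omega$. For large $n$ there is consequently a coupling $g_n$ at which the $n$th doublet is exactly degenerate, with

$$2g_n\sqrt{n+1/2}=\Omega+O(n^{-2}).\tag{25}$$

At this coupling, and for small enough $\rho$, the doublets with $0<|m-n|\le\rho n$ are split by at least $C^{-1}|m-n|/n$. Only the $n$th doublet survives the time average of (10), and

$$Z_\infty=2\zeta\,{\rm Re}\,(b^*_{n,+}b_{n,-})+O(W/n).\tag{26}$$

A number state therefore keeps the value $\zeta u_0^2$ on average. For a fast field at the first crossing this is $J_0^2(1.202)\approx0.45$. A coherent state keeps only $O(n^{-1/2})$.

By (9), $2\,{\rm Re}\,(b^*_{n,+}b_{n,-})$ is the quadratic form of $\frac12(|u^+\rangle\langle u^-|+|u^-\rangle\langle u^+|)$ in the sequence $\varphi_{n+k}$. The largest eigenvalue of this operator is $(1+\zeta)/2$. *Among all field states with $W=o(n)$, the largest permanent localization thus tends to $\zeta(1+\zeta)/2$.* It is reached by $\varphi_{n+k}\propto u_k^++u_k^-$, cut off at zero photons.

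Large photon numbers are not needed for a permanent effect. In the high-frequency approximation a single displaced number state is frozen at a zero of its Laguerre polynomial [4]. We now prove an exact counterpart.

We use the known classification of degeneracies [13,18]. For $g,\delta>0$, a degenerate level of (2) has energy $E=n-g^2$ with an integer $n\ge1$. Its eigenspace is spanned by $\psi$ and $\Pi\psi$. Here $\psi$ is a real (Juddian) eigenvector whose two components are combinations of the displaced number states $e^{-g(a^\dagger-a)}|k\rangle$ with $k\le n$. Let $\Psi_\pm$ be the real normalized parity eigenvectors of the level, with signs chosen so that $\zeta_n=\langle\Psi_+|\sigma_z|\Psi_-\rangle\ge0$.

*At every level crossing, for every $n\ge1$, one has $\zeta_n>0$. If the field is prepared in $|\varphi\rangle\propto\langle L|\Psi_++\Psi_-\rangle$, the probability of finding the TS in the left well obeys*

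$$p_L(t)\ge\zeta_n^2\qquad\text{for all }t.\tag{27}$$

For the proof, suppose that $\zeta_n=0$ and define

$$\mathcal L(O)=\langle\psi|O-\Pi O\Pi|\psi\rangle .$$

This functional is odd under $O\to\Pi O\Pi$ and invariant under transposition. It annihilates $(H-E)O$ and $O(H-E)$, and hence commutators with $H$. We show by induction that $\mathcal L(\sigma a^k)=0$ for every $2\times2$ matrix $\sigma$ and all $k\geq0$.

For $k=0$, the matrices $1$ and $\sigma_x$ commute with $\Pi$, the matrix $\sigma_y$ is antisymmetric, and $\mathcal L(\sigma_z)=0$ by assumption.

Assume the claim up to $k$. Put $\sigma_+=|L\rangle\langle R|$, $\sigma_-=|R\rangle\langle L|$, $M_k=\mathcal L(\sigma_+a^k)$ and $B_k=\mathcal L(\sigma_+a^\dagger a^k)$. Multiplying $\sigma_+a^k$ by $H-E$ from the left and from the right, and omitting terms already known to vanish, we obtain

$$B_{k+1}+g(M_{k+1}+B_k)=0,\qquad B_{k+1}-g(M_{k+1}+B_k)=0 .$$

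So $B_{k+1}=0$ and $M_{k+1}=-B_k$. For $k\ge1$ the preceding step gave $B_k=0$. For $k=0$, transposition and parity give $B_0=\mathcal L(\sigma_-a)=M_1$. In both cases $M_{k+1}=0$, and by parity $\mathcal L(\sigma_-a^{k+1})=0$. The induction is completed by the commutators

$$[H,a^{k+1}]=-(k+1)(a^{k+1}+g\sigma_za^k),$$

$$[H,\sigma_za^{k+1}]=-(k+1)(\sigma_za^{k+1}+ga^k)+2i\delta\sigma_ya^{k+1}.$$

It follows that $\langle\psi|e^{za}|\psi\rangle$ is an even function of $z$. But by the form of $\psi$, this function is $e^{-gz}$ times a nonzero polynomial, which cannot be even. Hence $\zeta_n>0$. Equivalently, a static bias splits every Juddian crossing at first order, in agreement with the cones found by Batchelor, Li and Zhou [19].

The stationary state $\Psi=(\Psi_++\Psi_-)/\sqrt2$ has the weight $\cos^2\alpha=(1+\zeta_n)/2$ in the left well, where $0\le\alpha<\pi/4$. The chosen $\psi_0$ is its normalized projection on that well. The Fubini–Study angle between $\psi_0$ and $\Psi$ is therefore $\alpha$, and the evolution preserves this angle. By the triangle inequality,

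$$p_L(t)\ge|\langle\psi_0|\psi(t)\rangle|^2\ge\cos^22\alpha=\zeta_n^2 ,$$

which is (27).

As an example, the one-photon doublet is degenerate at $4g^2+\delta^2=1$. There

$$\psi=e^{-g(a^\dagger-a)}\big(\delta|R,0\rangle-\delta^2|L,0\rangle-2g|L,1\rangle\big).$$

In this unnormalized vector the operators $1$, $\Pi$ and $\sigma_z$ have the expectation values $1+\delta^4$, $-2\delta e^{-2g^2}$ and $(1-\delta^2)^2$. Decomposing $\psi$ into its parity components gives

$$\zeta_1^2=\frac{(1-\delta^2)^4}{(1+\delta^4)^2-4\delta^2e^{\delta^2-1}} .\tag{28}$$

For the value $\Delta/\omega_L=0.2$ used in Ref. [2], the TS stays in its well with probability above $0.97$ at all times. The absence of few-photon localization noted there is thus a property of the number-state preparation. For small $\delta$, Eq. (28) gives $\zeta_1^2\approx1-2.53\,\delta^2$, already close to the value $1-2.57\,\delta^2$ which (17) gives at the first crossing for $n\to\infty$.

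In summary, the position, the strength and the lifetime of CDT in a cavity are all fixed by one radial function, through $f(1)$, $f'(1)$ and $\int f^2dx$. *For large $n$ the field can freeze one tunneling doublet but never its neighbors as well.* The neighbors dephase and rephase with the period (23), and the frozen doublet carries the permanent part (26).

In closing we state the limits of these results. They concern a two-level system and a lossless mode. We have not evaluated the constants in the large-$n$ bounds, and we do not claim uniformity as $\Omega\to0$ or $\Omega\to\infty$. As a rough estimate, observing the revival requires a photon loss rate well below $1/(nT)$, which favors small $n$. The one-photon case needs $g\approx\omega_L/2$, a coupling that has been reached in trapped-ion simulations of (2) [20].
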